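# Optimal Compression of Gravitational-Wave Catalog Likelihoods for Population Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Population analyses of compact binaries keep an approximate likelihood for each observed event. The truncated normal models of Del Favero, and the more flexible fits that followed, require storage at least proportional to the number of events $N$, and their errors can accumulate. We show that a catalog can instead be replaced by $N^{o(1)}$ of its own events, suitably weighted. The population log likelihood then changes by at most a chosen $\delta$ for every population at once, including discrete synthetic universes. We also prove a matching lower bound for representations of any kind. When the Kolmogorov widths of the signal family decay as $e^{-\beta n}$, the optimal number of bits is

$$\exp\Big[\big(\pi\sqrt{2/(3\beta)}+o(1)\big)\sqrt{\ln (N/\delta)}\Big].$$

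For catalogs drawn at random from a known population, the same law holds with $\sqrt N$ in place of $N$. The savings are asymptotic, and we do not claim them for present catalogs.

## 1 Introduction

Gravitational-wave astronomy began in 2015 with one binary black hole [1], and its catalogs now hold several hundred mergers. Every test of a formation channel compares a predicted population with each of these events. In this paper we determine how much of a catalog must be kept to make all such comparisons accurately.

### 1.1 Characterizing a Catalog of Observations

Let $\mathcal L_j(\theta)$ be the likelihood of event $j$ for source parameters $\theta$. A *population* is any finite nonzero measure $\rho$ on these parameters. Up to a constant, its Poisson log likelihood is $W(\rho)-\mu(\rho)$, where $\mu$ is the expected number of detections and

$$W(\rho)=\sum_{j=1}^N\ln\int\mathcal L_j\,d\rho. \tag{1}$$

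Only $W$ depends on the observed events.

Del Favero [2] and collaborators [3] replace each $\mathcal L_j$ by a truncated Gaussian, the Normal Approximate Likelihood (NAL). This makes (1) affordable for synthetic universes of about $10^8$ binaries. Later work uses truncated Gaussian mixtures [4], normalizing flows [5], and mixtures evaluated on population samples or combined with direct likelihood calculations [6, 7]. Heinzel and Vitale [8] estimate the Monte Carlo error for a given population model, and reduced bases compress individual strain likelihoods [9]. Each of these methods keeps a record for every event.

Statistics offers several ways to compress across observations. Bayesian coresets and polynomial approximate sufficient statistics do so for a specified model [10–12]. The closest precedent for our construction is Zhang [13], who matches moments to evaluate exponential-family mixture likelihoods at a cost polylogarithmic in $N$, for observations of fixed dimension.

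That restriction matters here. Even with an exponentially convergent basis, an event takes of order $\ln N$ coordinates to describe to accuracy $1/N$. The number of moments up to degree $\ln N$ in that many coordinates is a power of $N$.

We obtain a size smaller than any power of $N$ and show that it is optimal, including the constant in the exponent. The construction adapts Carathéodory recombination [14] and sparse expansions of holomorphic functions, whose connection with integer partitions is known [15, 16]. The lower bound applies separately to each signal family, and to typical as well as worst-case catalogs. To our knowledge this characterization is new.

### 1.2 Organization of this Paper

Section 2 describes the event model, states the main theorem, and constructs the compressed catalog. Section 3 proves the lower bounds. Section 4 applies the theorem to gravitational-wave likelihoods and compares it with NAL. Section 5 discusses its scope.

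## 2 Approximate Likelihoods for Gravitational-Wave Catalogs

Throughout, $c$ and $C$ are positive constants, independent of $N$ and $\delta$, which may change from line to line.

### 2.1 The Event Model Parameters

We describe an event by a real sequence $y$. Up to an event-dependent constant,

$$\ln\mathcal L_y(\theta)=\langle y,\Phi(\theta)\rangle+\psi(\theta). \tag{2}$$

Here $\theta$ ranges over a compact set $\Theta$, and $\Phi:\Theta\to\ell^2$ and $\psi$ are continuous. A NAL is the case in which $\Phi$ lists the linear and quadratic monomials. Section 4 puts non-Gaussian marginal likelihoods and exact strain likelihoods in this form.

The Kolmogorov width $d_n$ is the error of the best reduced basis with $n$ elements. We assume that, for some $p>0$,

$$d_n:=\inf_{\dim X\le n}\ \max_\theta\ \operatorname{dist}(\Phi(\theta),X)\le Ce^{-cn^p}. \tag{3}$$

Put $a_l=\max_\theta|\Phi_l(\theta)|$. We call the coordinates *balanced* if $a_l\le Cl^Cd_{l-1}$. An orthonormal change of basis always achieves this. The proof uses the classical maximum-volume argument, which we need again in Section 3.

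**Lemma 1.** *Let $\mathcal H\subset\ell^2$ be compact with widths $d_n$, and let $\dim X\le n$. There are at most $n$ points $h_i\in\mathcal H$ such that every $h\in\mathcal H$ can be written as $h=\sum_i c_ih_i+v(h)$, with $|c_i|\le1$ and $v(h)\perp X$. Moreover,*

$$d_n\le\max_h|v(h)|\le(n+1)\max_h\operatorname{dist}(h,X).$$

*Proof.* Let $\Pi$ project onto $X$. Choose the $h_i$ so that the $\Pi h_i$ form a basis of $\operatorname{span}\Pi\mathcal H$ of maximal volume. Cramer's rule gives $\Pi h=\sum c_i\Pi h_i$ with $|c_i|\le1$. Thus $v(h)=(1-\Pi)(h-\sum c_ih_i)$, which gives the upper bound. The lower bound follows from $|v(h)|\ge\operatorname{dist}(h,\operatorname{span}\{h_i\})$. ∎

**Lemma 2.** *There are orthonormal coordinates with $a_l\le6l^2d_{l-1}$.*

*Proof.* For each $n\ge1$, apply Lemma 1 to $\Phi(\Theta)$ and a subspace with error at most $2d_n$. Call the resulting points $h_{n,i}$. Consider the operator $\sum_n n^{-3}\sum_i h_{n,i}\otimes h_{n,i}$, with eigenvectors $e_l$ and decreasing eigenvalues $\lambda_l$. The closure of its range contains $\Phi(\Theta)$, because $(n+1)d_n\to0$.

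The weights in this operator sum to less than 2, so the min–max principle gives $\lambda_l\le2d_{l-1}^2$. Hence $\sum_i|\langle h_{l,i},e_l\rangle|\le\sqrt{l\cdot l^3\lambda_l}\le\sqrt2\,l^2d_{l-1}$. Lemma 1 with $n=l$ now gives $a_l\le\sqrt2\,l^2d_{l-1}+2(l+1)d_l$. ∎

We fix balanced coordinates and write $F_\rho(y)=\ln\int\mathcal L_y\,d\rho$. With $\|y\|_\Phi=\sup_\theta|\langle y,\Phi(\theta)\rangle|$, every population satisfies

$$|F_\rho(y)-F_\rho(y')|\le\|y-y'\|_\Phi\le\sum_la_l|y_l-y_l'|. \tag{4}$$

### 2.2 The Size of a Data Release

A *release* is a string of $b\ge1$ bits computed from the catalog, possibly at random. A decoder turns it into a function $\widehat W$. The release is *$\delta$-accurate* if $\widehat W(\rho)-W(\rho)$ lies within $\delta$ of one constant for all $\rho$. The decoder knows $\Phi$, $\psi$, $N$ and $\delta$, and has unlimited computing power.

We consider two kinds of catalog.

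- A catalog is *admissible* if each event has $|y_l|\le Bl$ for all $l$, where $B=\ln(N/\delta)$.
- A random catalog consists of independent draws from a *regular* law $P$, known to the decoder.

Regularity means two things. First, $P(|y_l|>t)\le Ce^{-ct^2}$ for all $l$, so a random catalog is admissible with probability tending to one. Second, for some $y^*\in\ell^2$ and $c_0>0$,

$$P(A)\ge c_0\Pr\big(y^*+g\in A,\ \|g\|_\Phi\le1\big)\quad\text{for all measurable }A, \tag{5}$$

where $g$ is a sequence of independent standard normal variables. Section 4.2 verifies regularity for Gaussian noise with a detection threshold.

Set $E_l=\max\{1,\ln(1/d_l)\}$, with the convention $0\cdot\infty=0$. For finitely supported sequences $\nu$ of nonnegative integers, define

$$K(T)=\#\Big\{\nu:\ \sum_{l\ge1}\nu_lE_l\le T\Big\}.$$

For every $t>0$ we have $K(T)\le e^{tT}\prod_l(1-e^{-tE_l})^{-1}$, and the product converges by (3). Therefore $K(T)=e^{o(T)}$.

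**Theorem.** *Fix $\epsilon\in(0,1)$ and $C_0>0$. Let $N$ be sufficiently large and $N^{-C_0}\le\delta\le1$. In each of the following cases, the least size $b$ of a $\delta$-accurate release satisfies*

$$K\big((1-\epsilon)T\big)\,e^{-(\ln T)^{2+3/p}}\ \le\ b\ \le\ K\big((1+\epsilon)T\big)\,e^{(\ln T)^{2+3/p}}. \tag{6}$$

*(a) Accuracy is required for every admissible catalog, and $T=\ln(N/\delta)$. A positively weighted subset of the events attains the upper bound.*

*(b) Accuracy is required with probability at least $1/2$ for a random catalog, and $T=\ln(\sqrt N/\delta)$.*

*Both lower bounds remain valid if accuracy is required only for the probability measures $(1-t)\rho_0+t\rho'$ with $0\le t\le t_0$, for any fixed $\rho_0$ and $t_0>0$.*

In particular, $b=N^{o(1)}$. The last statement shows that testing for arbitrary one-percent subpopulations already requires essentially the full size.

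### 2.3 Constructing the Weighted Catalog

Omit any coordinate with $a_l=0$, and put

$$R_l=Bl^2(l+1)a_l,\qquad r_l=\min\{R_l,1/e\}.$$

Divide $[-Bl,Bl]$ into $\lceil eR_l\rceil$ equal intervals. Since $R_l\to0$, this divides the admissible events into finitely many cells, $J=\prod_l\lceil eR_l\rceil$ in all. In a cell with center $\bar y$, use the coordinates

$$z_l=l(l+1)a_l(y_l-\bar y_l),\qquad|z_l|\le r_l.$$

Write $z^\nu=\prod_lz_l^{\nu_l}$. For $U>0$, let $\mathcal I=\{\nu:r^\nu\ge e^{-U}\}$.

**Proposition.** *For every $N$, every admissible catalog has weights $w_j\ge0$ summing to $N$, at most $J|\mathcal I|$ of them nonzero, such that for all $\tau\in(0,1)$,*

$$\sup_\rho\Big|W(\rho)-\sum_jw_jF_\rho(y_j)\Big|\le2Ne^{-(1-\tau)U}\prod_l(1-r_l^{2\tau})^{-1/2}. \tag{7}$$

*Proof.* In a given cell,

$$F_\rho(y)-F_\rho(\bar y)=\ln\mathbb E\exp\sum_l\frac{z_l\,\Phi_l(\theta)}{l(l+1)a_l}, \tag{8}$$

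where $\theta$ has law proportional to $\mathcal L_{\bar y}\,\rho$. For complex $|z_l|\le1$, the exponent has modulus at most one.

The exponential maps the unit disk one-to-one onto a convex set, by the standard criterion $\operatorname{Re}(1+\zeta f''/f')=\operatorname{Re}(1+\zeta)>0$. The expectation in (8) lies in the closure of that set. Thus (8) is holomorphic and has modulus at most one, *for every $\rho$*.

Apply Parseval's identity in the first $n$ variables and let $n\to\infty$. This shows that (8) equals $\sum_{\nu\ne0}A_\nu(\rho)z^\nu$ on the cell, with $\sum|A_\nu|^2\le1$. The series converges absolutely because $\sum_\nu r^{2\nu}<\infty$.

Suppose the weights in a cell sum to its event count $N_c$. By Cauchy–Schwarz, the squared error from that cell is at most

$$\sum_\nu\Big(\sum_j(1-w_j)z_j^\nu\Big)^2=\sum_{i,j}(1-w_i)(1-w_j)\prod_l\frac1{1-z_{il}z_{jl}}. \tag{9}$$

Now insert the events one at a time, each with weight one. Whenever a cell holds more than $|\mathcal I|$ events, their vectors $(z_j^\nu)_{\nu\in\mathcal I}$ are linearly dependent. Move the weights along a dependence until one first reaches zero, and discard that event. This preserves every moment in $\mathcal I$, including the total weight.

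The terms of (9) with $\nu\in\mathcal I$ therefore vanish. Each remaining term is at most $4N_c^2r^{2\nu}\le4N_c^2e^{-2(1-\tau)U}r^{2\tau\nu}$. Sum over $\nu$, take the square root, and add the cells to obtain (7). ∎

The construction makes one pass through the catalog and uses no population model. Equation (9) also provides an error certificate for any other weights that preserve the cell counts.

### 2.4 Proof of the Upper Bounds

In both cases $B\le2T$. Set $l_0=\lceil(\ln T)^{3/p}\rceil$. By (3) and balance,

$$E_l\ge c(\ln T)^3\quad(l\ge l_0),\qquad\sum_{l>l_0}a_l\le e^{-c(\ln T)^3}. \tag{10}$$

For $l>l_0$, uniformly in $l$,

$$\ln(1/R_l)\ge E_{l-1}-O(\ln T+\ln l)=(1-o(1))E_{l-1}.$$

For $l\le l_0$ we have $R_l=O(T)$. Take $U=(1+\epsilon/2)T$. For large $N$,

$$J\le(CT)^{l_0},\qquad|\mathcal I|\le(U+1)^{l_0}K\big((1+\epsilon)T\big). \tag{11}$$

Fix $\tau$ with $(1-\tau)(1+\epsilon/2)>1$. The product in (7) is then $e^{O(l_0)}$.

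**Case (a).** The right side of (7) is $o(\delta)$. Store the first $O(T^{1/p})$ coordinates of each retained event to $O(T)$ bits. Round the weights to $O(T)$ bits, preserving their sum. Applying (4) to the pairs of original and stored events, and to $F_\rho(y)-F_\rho(0)$, shows that these steps add an error of at most $\delta/2$. Each event takes $T^{O(1)}$ bits, so (11) gives the upper bound in (6).

**Case (b).** Condition $P$ on admissibility, which changes the law of the catalog by $o(1)$ in total variation. For each cell, store its count and, to $O(T)$ bits, the moments $\sum_jz_j^\nu$ with $\nu\in\mathcal I$. The decoder uses the series for (8) and replaces every other moment by its expectation.

An omitted moment has variance at most $Nr^{2\nu}$. By Cauchy–Schwarz, the expected supremum over $\rho$ of the resulting error is at most

$$J\sqrt N\,e^{-(1-\tau)U+O(l_0)}=o(\delta).$$

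Markov's inequality and (11) complete the proof. ∎

## 3 Constraints on Any Compressed Catalog

We first prove the lower bound in case (b), with $T=\ln(\sqrt N/\delta)$. We show that an accurate release determines many moments of the noise more precisely than they fluctuate. It must therefore spend bits on each of them.

Let $\mathcal M$ be the set of nonzero $\nu$ supported on $l>l_0$ with $\sum\nu_lE_l\le(1-\epsilon)T$, and let $M=|\mathcal M|$. Since

$$K\big((1-\epsilon)T\big)\le(T+1)^{l_0}(M+1),$$

it suffices to prove $b\ge(M+1)/100$. We may assume $M\ge100$.

Let $n=O(T^{1/p})$ be the largest index with $E_n\le T$, and write $|\nu|=\sum_l\nu_l$. By (10),

$$M=e^{o(T)},\qquad T^{O(|\nu|)}=e^{o(T)}\quad\text{uniformly for }\nu\in\mathcal M. \tag{12}$$

### 3.1 Choosing Orthogonal Signal Directions

Fix a point $\theta_1$. The $(l-1)$-th width of $\Phi(\Theta)-\Phi(\theta_1)$ is at least $d_l$. For $l=l_0+1,\dots,n$, apply Lemma 1 to this set, with $X$ spanned by the first $l_0$ coordinate axes and the vectors already chosen.

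This gives mutually orthogonal vectors $v_l$, also orthogonal to those axes, such that

$$|v_l|\ge e^{-E_l},\qquad v_l=\sum_{i=1}^qc_{li}\Phi(\theta_i),\qquad\sum_ic_{li}=0,\qquad\sum_i|c_{li}|\le2n. \tag{13}$$

The total number of points used is $q\le n^2+1$.

### 3.2 Isolating Events with Small Noise

Put $s=e^{-(\ln T)^2}$ and $\xi_l=\langle g,v_l\rangle/|v_l|$. Split the Gaussian sequence into independent orthogonal components,

$$g=g'+\sum_l\xi_l\frac{v_l}{|v_l|}+g'',$$

where $g'$ holds the first $l_0$ coordinates. Call $g$ *quiet* if $\|g'\|_\Phi\le s/3$, $\|g''\|_\Phi\le s/3$, and every $|\xi_l|\le T$.

The first condition has probability at least $(cs)^{l_0}$. The second has probability tending to one, since $\mathbb E\|g''\|_\Phi\le\sum_{l>l_0}a_l=o(s)$. So does the third, by a union bound. Hence $g$ is quiet with probability $e^{-o(T)}$.

For quiet $g$, the middle component has seminorm at most $T\sqrt n\sum_{l>l_0}a_l\le s/3$. It follows that $\|g\|_\Phi\le s$.

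Let $Q$ be the law of $y^*+g$ given that $g$ is quiet. Under $Q$, the $\xi_l$ are independent standard normals truncated to $[-T,T]$. By (5), $P$ is a mixture in which $Q$ has weight $e^{-o(T)}$.

Generate each event by first choosing its mixture component. Because $\ln N\ge cT$, with probability $1-o(1)$ the number drawn from $Q$ satisfies $N_1\ge Ne^{-o(T)}$. We condition on such a choice of components, on all the other events, and on any randomness in the release scheme.

### 3.3 Recovering Moments from a Release

Consider two catalogs consistent with this conditioning that have the same release, accurate for both. Let $\sigma$ be the difference of their counting measures. It is supported on quiet events, has total mass zero, and has variation at most $2N$.

Write $\mathcal L_*=\mathcal L_{y^*}$ and $Z_*=\int\mathcal L_*\,d\rho_0$. For $u\in[0,c/q]^q$, define

$$\rho_u=\Big(1-\sum_iu_i\Big)\rho_0+\sum_iu_i\frac{Z_*}{\mathcal L_*(\theta_i)}\,\delta_{\theta_i}.$$

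The function $\mathcal L_*$ is bounded above and away from zero. For small enough $c$, each $\rho_u$ is therefore proportional to a population in the restricted class of the theorem. Normalizing it shifts $W$ equally for both catalogs.

For a quiet event $y=y^*+g$,

$$F_{\rho_u}(y)-F_{\rho_0}(y)=\ln(1+u\cdot x),\qquad1+x_i=\frac{Z_*\,e^{\langle g,\Phi(\theta_i)\rangle}}{\int e^{\langle g,\Phi\rangle}\mathcal L_*\,d\rho_0}.$$

Here $|x_i|\le e^{2s}-1\le3s$. Accuracy for both catalogs implies

$$\Big|\int\ln(1+u\cdot x)\,d\sigma\Big|\le4\delta. \tag{14}$$

Let $D=\lceil3T/(\ln T)^2\rceil$. Since $s^D\le e^{-3T}$ and $N/\delta\le e^{2T}$, for large $N$ we have

$$2N(6s)^D\le\delta. \tag{15}$$

Truncating the logarithm in (14) at degree $D$ thus gives a polynomial in $u$ bounded by $5\delta$ on the cube. For $1\le|\gamma|\le D$, its derivative $\partial^\gamma$ at the origin is $\pm(|\gamma|-1)!\int x^\gamma d\sigma$. By Markov's polynomial inequality, each derivative multiplies the supremum on the cube by at most $2qD^2/c$. Therefore

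$$\Big|\int x^\gamma d\sigma\Big|\le5\delta\,(2qD^2/c)^D=\delta e^{o(T)}\qquad(|\gamma|\le D). \tag{16}$$

Because $\sum_ic_{li}=0$, we have $\langle g,v_l\rangle=\sum_ic_{li}\ln(1+x_i)$. For $\nu\in\mathcal M$, expand

$$\prod_l\langle g,v_l\rangle^{\nu_l}=\sum_\gamma G_\gamma x^\gamma.$$

Taking absolute values of the coefficients in each factor and evaluating at $x_i=1/2$ gives $\sum|G_\gamma|2^{-|\gamma|}\le(2n)^{|\nu|}$.

Use (16) for $|\gamma|\le D$ and (15) for the remaining terms. By (12), the integral of the product against $\sigma$ has modulus at most

$$(2n)^{|\nu|}\big(2^D\delta e^{o(T)}+\delta\big)=\delta e^{o(T)}.$$

Finally, divide by $\prod_l|v_l|^{\nu_l}\ge e^{-(1-\epsilon)T}$ and use $\delta e^T=\sqrt N$. This yields

$$\Big|\int\xi^\nu d\sigma\Big|\le\sqrt N\,e^{-\epsilon T+o(T)}\qquad(\nu\in\mathcal M). \tag{17}$$

### 3.4 Counting Distinguishable Catalogs

Let $p_m$ be the orthonormal polynomials of the truncated normal law. Its density exceeds $1/5$ on $[-1,1]$, so $\int_{-1}^1p_m^2\le5$. Expansion in Legendre polynomials then shows that the absolute values of the coefficients of $p_m$ sum to at most $C^m$.

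Define the vector $H$ by $H_\nu=\prod_lp_{\nu_l}(\xi_l)$ for $\nu\in\mathcal M$. Under $Q$ it has mean zero and identity covariance. By (12), its norm is bounded by some $H_{\max}=e^{o(T)}$. Summing over the events drawn from $Q$, put

$$V=N_1^{-1/2}\sum_jH(y_j).$$

Every nonconstant monomial in $H_\nu$ has its index in $\mathcal M$. By (17), two catalogs with the same accurate release therefore satisfy

$$|V-V'|\le\sqrt{MN/N_1}\;e^{-\epsilon T+o(T)}\le1. \tag{18}$$

On the other hand, $V$ is widely spread. We have $\mathbb E|V|^2=M$ and $\operatorname{Var}|V|^2\le2M+H_{\max}^4/N_1\le3M$. Also $H_{\max}\sqrt{M/N_1}\to0$. The inequalities of Chebyshev and Bernstein give, for each fixed unit vector $\omega$,

$$\Pr\big(|V|^2<M/2\big)\le\frac{12}M,\qquad\Pr\big(\langle V,\omega\rangle\ge\sqrt M/2\big)\le e^{-M/16}.$$

For each bit string, choose one catalog that it encodes accurately and that has $|V|^2\ge M/2$, if such a catalog exists. Let $\omega$ be the direction of this $V$. By (18), every catalog encoded accurately by that string has $\langle V,\omega\rangle\ge\sqrt{M/2}-1\ge\sqrt M/2$.

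Take a union bound over the strings and remove the conditioning. The required success probability gives

$$\frac12\le o(1)+\frac{12}M+2^be^{-M/16}.$$

As $M\ge100$, we conclude that $b\ge M/(16\ln2)-2\ge(M+1)/100$. This proves the lower bound in (b).

### 3.5 Worst-Case Catalogs

Draw $N'=\lceil N^{\epsilon/2}\rceil$ events from the standard Gaussian law, which is regular. Repeat each $m=\lfloor N/N'\rfloor$ times, and fill the remaining places with $y=0$. The resulting catalog is admissible with probability tending to one.

A $\delta$-accurate release for this catalog gives a $(\delta/m)$-accurate release for the $N'$ random events. That tolerance is at least a fixed negative power of $N'$, and

$$(1-\epsilon/2)\ln(N/\delta)\le\ln\big(m\sqrt{N'}/\delta\big)\le\ln(N/\delta).$$

Case (b), applied with $\epsilon/2$, now proves the lower bound in (a). ∎

## 4 Applications to Gravitational-Wave Likelihoods

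To evaluate $K$, we use the Tauberian theorem of Hardy, Ramanujan and Kohlbecker [17]. It states that if $K$ is nondecreasing and $\ln\int e^{-tx}dK(x)\sim At^{-k}$ as $t\downarrow0$, then

$$\ln K(T)\sim(1+1/k)(kA)^{1/(k+1)}T^{k/(k+1)}.$$

Suppose $E_l\sim\beta l^{1/k}$. Comparing $-\sum_l\ln(1-e^{-tE_l})$ with an integral gives $A=k!\,\zeta(k+1)\beta^{-k}$. Letting $\epsilon\to0$ in (6), we obtain

$$\ln b\sim\Big(1+\frac1k\Big)\big[k\cdot k!\,\zeta(k+1)\big]^{1/(k+1)}\Big(\frac T\beta\Big)^{k/(k+1)}. \tag{19}$$

For $k=1$ this is $\pi\sqrt{2T/(3\beta)}$, the law stated in the abstract.

### 4.1 Marginal Likelihoods in Astrophysical Parameters

Consider $k$ parameters on a box, as in [2], rescaled to $[-1,1]^k$. Suppose the functions $\ln\mathcal L_j$ extend holomorphically, with a common bound, to a product of Bernstein ellipses of parameter $R>1$. They may be skewed or multimodal.

Let $\Phi_\alpha$ be $R^{-|\alpha|}$ times the product Chebyshev polynomial of multi-index $\alpha$, ordered by total degree. The standard Chebyshev coefficient estimate bounds every $y_\alpha$ by a constant. The catalog is therefore admissible for large $N$.

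Orthogonality under the product arcsine measure gives $d_{l-1}^2\ge2^{-k}a_l^2$, so these coordinates are balanced. Also $d_l^2\le\sum_{i>l}a_i^2$. Together these bounds give $E_l\sim(k!\,l)^{1/k}\ln R$, and (19) holds with $\beta=(k!)^{1/k}\ln R$.

A NAL uses only the terms with $|\alpha|\le2$, and this limits its accuracy. Suppose events are independent and identically distributed. Suppose also that, at four equally spaced collinear points, the third difference of $\ln\mathcal L_j$ has mean $\kappa\ne0$. The third difference of a quadratic vanishes, and its coefficients have absolute sum 8.

Taking $\rho$ concentrated at each of these points shows that *any* normal fits in these coordinates have

$$\delta\ge\big(|\kappa|/8-o(1)\big)N\quad\text{almost surely}.$$

NAL thus stores $N$ records with a uniform error of order $N$ or more. The weighted catalog stores $N^{o(1)}$ bits with an error as small as any fixed power of $1/N$.

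### 4.2 Strain Likelihoods

For Gaussian noise with spectrum $S_j$, each detector contributes

$$4\operatorname{Re}\int\frac{\overline{\tilde d_j}\,h}{S_j}\,df-2\int\frac{|h|^2}{S_j}\,df$$

to $\ln\mathcal L_j$, where $\tilde d_j$ is the strain. This has the form (2) with $\Phi=(h,|h|^2)$ for each of the $n_{\rm det}$ detectors. The spectra may differ between events, provided they have a common positive lower bound.

Before selection, each $y_l$ is a bounded term plus a Gaussian of bounded variance. Conditioning on detection, which has positive probability, multiplies tail probabilities by at most a constant. The catalog is therefore admissible with probability tending to one.

Suppose $h(f;\theta)$ extends holomorphically *in frequency* to a Bernstein ellipse of parameter $R$ about the analysis band, with a bound uniform in $\theta$. This holds for stationary-phase post-Newtonian waveforms on a fixed band away from zero. It also holds for finite sums of ringdown modes with damping bounded below.

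Bernstein's approximation theorem then places $\operatorname{Re}h$, $\operatorname{Im}h$ and $|h|^2$ within $CR^{-m}$ of polynomials of degree $m$. Thus $d_{3n_{\rm det}(m+1)}\le CR^{-m}$, and

$$b\le\exp\Big[\big(\pi\sqrt{2n_{\rm det}/\ln R}+o(1)\big)\sqrt{\ln(N/\delta)}\Big]. \tag{20}$$

The number of binary parameters does not enter the leading term.

For the lower bound, fix the noise spectrum and let $\Phi$ be the whitened waveform. Then $y=\Phi(\theta)+g$ and $\psi=-|\Phi|^2/2$. Take $y^*$ to be a large multiple of a nonzero template. Every $y^*+g$ with $\|g\|_\Phi\le1$ then passes a fixed matched-filter threshold.

On this set, the density of the data relative to the Gaussian centered at $y^*$ is

$$\exp\Big(\langle g,\Phi(\theta)-y^*\rangle-\tfrac12|\Phi(\theta)-y^*|^2\Big),$$

which is bounded below uniformly in $\theta$. This proves (5) for every true population.

A single ringdown mode already forces the growth in (20). Take $h=[\Gamma+\mathrm i(f-f_0)]^{-1}$, with $\Gamma>0$ fixed, $f_0$ in an interval $I$, and a spectrum bounded above and below. Form a real combination of $n+1$ modes with equally spaced frequencies $f_m$ and largest coefficient of modulus one. It equals

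$$\frac{\mathcal P(f)}{\prod_m(f-f_m-\mathrm i\Gamma)},\qquad\deg\mathcal P\le n.$$

At the pole with the largest coefficient, $|\mathcal P|=\prod_{m'\ne m}|f_m-f_{m'}|\ge(|I|/2e)^n$. Legendre expansion bounds this value by $C^n$ times the $L^2$ norm of $\mathcal P$ on the band. The denominator is at most $C^{n+1}$ there, so the combination has norm at least $e^{-O(n)}$.

For any $n$-dimensional subspace, one such combination is orthogonal to it. Hence $(n+1)d_n\ge e^{-O(n)}$. It follows that $E_l\asymp l$ and $\ln b\asymp\sqrt{\ln(N/\delta)}$, even for random detected catalogs.

### 4.3 Population Synthesis

Combine $\widehat W$ with the unchanged selection term $\mu$. For any population model and hyperprior with a proper posterior, the posterior density changes by a factor between $e^{-2\delta}$ and $e^{2\delta}$. The same holds for every Bayes factor. The model need not be smooth, identifiable, or correct.

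The Kullback–Leibler divergence from the exact posterior to the compressed one is

$$\ln\mathbb E\,e^{\widehat W-W}-\mathbb E(\widehat W-W)\le\delta^2/2,$$

by Hoeffding's lemma, with expectations under the exact posterior. Choosing $\delta=1/2$ therefore meets the 0.2-bit tolerance proposed in [8] for all models simultaneously.

A synthetic universe is a discrete measure, so it is covered directly. Each simulated binary is compared with $N^{o(1)}$ events instead of $N$. The ranking of two universes is preserved whenever their exact log likelihoods differ by more than $2\delta$.

## 5 Conclusions

### 5.1 Summary

We have determined how large a likelihood release must be to serve every population analysis at a prescribed accuracy. Its size is set by the Kolmogorov widths of the signal family and grows more slowly than any power of the number of events. In the worst case, a weighted subset of the catalog, built in one pass, attains the optimal exponent. For random catalogs from a known law, stored moments attain it.

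### 5.2 Broader Impacts and Limitations

These results show that one record per event is not a fundamental requirement of model-independent population inference. They also show that when the widths decay only exponentially, no release of size polynomial in $\ln N$ can be uniformly accurate.

The number of cells $J$ grows at least exponentially with the number of well-measured waveform coordinates. We therefore expect this construction to retain every event of a present-day catalog. The theorem also takes the event likelihoods as exact input. It does not remove errors from finite posterior samples, waveform systematics, or the selection function, and we report no new constraints on binary evolution. Finally, the lower bound concerns releases that serve a whole neighborhood of populations. A release designed for one fixed model may be much smaller.
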